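\documentclass{article}

\usepackage{amsthm,amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\title{A short proof of Mader's conjecture for small connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T$ be a tree of order $m$. Hong and Liu proved, as Mader had conjectured, that for $k\leq 3$ a copy of $T$ can be deleted from any $k$-connected graph of minimum degree at least $\lfloor 3k/2\rfloor+m-1$ so that the rest is $k$-connected. We give a short proof of this theorem by greedy embedding and shortest paths. The tree embedding lemma on which it rests follows from one induction on rooted trees, and the cases $k=2$ and $k=3$ are settled together.
\end{abstract}

\section{Introduction}

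All graphs are finite and simple. The order and the minimum degree of a graph $G$ are written $|G|$ and $\delta(G)$. For $A\subseteq V(G)$ and $v\in V(G)$, we write $G[A]$ for the subgraph induced by $A$, $d_A(v)$ for the number of neighbors of $v$ in $A$, and $A+v$ for $A\cup\{v\}$. A \textit{copy} of a tree is a subgraph isomorphic to it, not necessarily induced. By 1-connected we mean connected and nonempty. Other terms are as in \cite{bondy}.

The starting point of the subject is a theorem on the deletion of one vertex.

\begin{theorem}[Chartrand, Kaugars and Lick \cite{ckl}]
If $G$ is $k$-connected and $\delta(G)\geq\lfloor 3k/2\rfloor$, then $G-v$ is $k$-connected for some vertex $v$.
\end{theorem}

Fujita and Kawarabayashi \cite{fk} proposed to replace the vertex by a connected subgraph of given order $m$. Mader \cite{mader1} did so with a path, at the price of $m-1$ in the degree bound, and predicted that any other tree has the same price.

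\begin{conj}[Mader \cite{mader1}]\label{conj}
Let $T$ be a tree of order $m$. If $G$ is $k$-connected and $\delta(G)\geq\lfloor 3k/2\rfloor+m-1$, then $G-V(T')$ is $k$-connected for some copy $T'$ of $T$ in $G$.
\end{conj}

The case $k=1$ is due to Diwan and Tholiya \cite{dt}. For general $k$, Mader \cite{mader2} obtained the conclusion when $\delta(G)\geq 2(k-1+m)^2+m-1$, and Liu, Ying and Hong \cite{lyh} when $\delta(G)\geq 3k+4m-6$. After several papers on special trees for $k=2$, such as \cite{ho}, the following theorem was proved.

\begin{theorem}[Hong and Liu \cite{hl}]\label{thm-main}
Conjecture \ref{conj} is true for $k\leq3$.
\end{theorem}

The proof in \cite{hl} has two parts. The first frees a vertex from an embedded tree, by means of a layered embedding lemma, a count of two layers of leaves and three separate re-embeddings. The second enlarges a block if $k=2$, and a subdivision of a 3-connected graph if $k=3$, the latter by a case analysis of its ears. Liu and Ning \cite{ln} have just proved Conjecture \ref{conj} for all $k$. They use an exchange lemma for well-linked sets and, however small $k$ is, a strengthening of the Erd\H{o}s--S\'os theorem, proved by averaging over vertex orderings.

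In this paper, we prove Theorem \ref{thm-main} with none of these tools. The plan is that of Hong and Liu: protect a highly connected part of $G$, and enlarge it while a copy of $T$ survives outside. Corollary \ref{cor-spare} is a form of their embedding lemma, and the ideas of moving a branch and of comparing neighbors with leaves are theirs too. The savings come from two changes. First, we consider all copies with a given root at once, which lets the embedding lemma be proved by a short induction (Lemma \ref{lem-root}). Second, we replace blocks and subdivisions by a vertex set that no small cut separates, so that one pruning operation (Lemma \ref{lem-piece}) replaces the analysis of ears. Such sets go back to Mader \cite{mader0}, and related ones were applied to Conjecture \ref{conj} in \cite{lyh}. The only result we quote is Dirac's theorem on subdivisions of $K_4$, which \cite{hl} also uses. Unlike the proof in \cite{ln}, ours does not reach $k\geq4$.

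Some terms for rooted trees will be needed. A \textit{leaf} of a rooted tree $T$ is a vertex without children. For $t\in V(T)$, the \textit{branch} $T_t$ consists of $t$ and its descendants, and has root $t$. A copy of $T$ is \textit{rooted at} $a$ if its isomorphism with $T$ takes the root to $a$.

\section{Preliminaries}

We use greedy embedding in two standard forms. For the second, compare Hasunuma and Ono \cite{ho}.

\begin{lemma}\label{lem-greedy}
Let $T$ be a rooted tree of order $m$ and let $F$ be a graph.

(a) If $\delta(F)\geq m-1$, then $F$ has a copy of $T$ rooted at any given vertex.

(b) Let $m\geq2$ and let $T^-$ be $T$ without its leaves. A copy of $T^-$ whose vertices all have degree at least $m-1$ in $F$ extends to a copy of $T$ with the same root.
\end{lemma}

\begin{proof}
Embed the missing vertices one at a time, each after its parent. At every step, at most $m-2$ neighbors of the image of the parent are occupied.
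\end{proof}

The next statement is the existence of a cycle for $k=2$, and a classical theorem for $k=3$.

\begin{lemma}[Dirac \cite{dirac}]\label{lem-dirac}
For $k\in\{2,3\}$, every graph of minimum degree at least $k$ contains a subdivision of $K_{k+1}$.
\end{lemma}

\section{Connected graphs}

In this section, we prove the embedding lemma and deduce the case $k=1$.

\begin{lemma}\label{lem-root}
Let $T$ be a rooted tree of order $m$, and let $F$ be a graph with a copy of $T$ rooted at $a$. Let $X$ be the set of vertices common to all copies rooted at $a$. If every vertex outside $X$ has degree at least $m$, then for all $x\in X$ and $v\in V(F)\setminus X$, the graph $F-x$ has a copy of $T$ rooted at $v$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $m\geq2$ and let $T$ have $\ell$ leaves. It suffices to show that
\begin{equation}\label{eq-leaves}
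d_X(y)\leq \ell\quad\mbox{for every } y\in V(F)\setminus X.
\end{equation}
Indeed, then $\delta(F-X)\geq m-\ell$. So by Lemma \ref{lem-greedy} we can embed the $m-\ell$ non-leaves in $F-X$ with the root at $v$, and then add the leaves in $F-x$.

Suppose that $y$ violates \eqref{eq-leaves}. Take a copy rooted at $a$ that misses $y$, and identify it with $T$. It contains $X$ and is covered by $\ell$ paths from the root to the leaves. Hence $y$ has two neighbors $s,z\in X$ such that $z$ lies in the branch $T_t$ of a child $t$ of $s$. Let $F'=F-(V(T)\setminus V(T_t))$. Then
\begin{equation}\label{eq-branch}
\mbox{every copy of $T_t$ in $F'$ rooted at $t$ or at $y$ contains $X\cap V(F')$,}
\end{equation}
because its root is adjacent to $s$, so that it can replace $T_t$ in $T$.

Let $X'$ be the set of vertices common to all copies of $T_t$ in $F'$ rooted at $t$. By \eqref{eq-branch}, $X\cap V(F')\subseteq X'\subseteq V(T_t)$. Thus $z\in X'$, $y\notin X'$, and every vertex of $F'$ outside $X'$ has degree at least $m-(m-|T_t|)=|T_t|$ in $F'$. By induction, $F'-z$ has a copy of $T_t$ rooted at $y$. This contradicts \eqref{eq-branch}.
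\end{proof}

Call a vertex $v$ of a graph $F$ \textit{spare} if $F-v$ contains a copy of $T$.

\begin{coro}[cf.\ {\cite[Lemma 3.2]{hl}}]\label{cor-spare}
Let $F$ contain a copy of a tree $T$ of order $m$. If every spare vertex of $F$ has degree at least $m$, then either $|F|=m$ or every vertex of $F$ is spare.
\end{coro}

\begin{proof}
Root a copy of $T$ at any of its vertices $a$, and define $X$ as in Lemma \ref{lem-root}. The vertices outside $X$ are spare, and so have degree at least $m$. If $|F|>m$, there is such a vertex, and the lemma shows that the vertices of $X$ are spare too.
\end{proof}

This already gives the theorem of Diwan and Tholiya.

\begin{theorem}\label{thm-1}
Let $T$ be a tree of order $m$. If $G$ is connected and $\delta(G)\geq m$, then $G-V(T')$ is connected for some copy $T'$ of $T$ in $G$.
\end{theorem}

\begin{proof}
Choose a largest set $B$ such that $G[B]$ is connected and $F=G-B$ contains a copy of $T$. Any single vertex qualifies, by Lemma \ref{lem-greedy}(a). By maximality, a spare vertex of $F$ has no neighbor in $B$, so it has degree at least $m$ in $F$. Since $G$ is connected, some vertex of $F$ has a neighbor in $B$ and is therefore not spare. By Corollary \ref{cor-spare}, $|F|=m$, as required.
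\end{proof}

\section{2-connected and 3-connected graphs}

In this section $k\in\{2,3\}$, so the bound in Conjecture \ref{conj} equals $m+k$.

Let $S\subseteq B\subseteq V(G)$. We say that $S$ is \textit{inseparable in $B$} if $|S|>k$ and, for every set $Z$ of fewer than $k$ vertices, $S\setminus Z$ lies in one component of $G[B\setminus Z]$. This property is kept when $B$ grows, and for $B=S$ it says that $G[S]$ is $k$-connected. With $S$ understood, a \textit{piece} of $B$ is the vertex set of a component of $G[B\setminus S]$. The \textit{attachments} of a piece are its neighbors in $S$.

A piece with $k$ attachments enlarges $S$, and a piece with fewer can be pruned. For the pruning, note that a shortest path from $v$ to another vertex contains only one neighbor of $v$.

\begin{lemma}\label{lem-piece}
Let $S$ be inseparable in $B$, and let $K$ be a piece of $B$ with $j$ attachments.

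(a) If $j\geq k$, then $S+u$ is inseparable in $B$ for some $u\in K$.

(b) If $j<k$ and $v\in K$, then $S$ is inseparable in a set $B'\subseteq B$ such that $v$ lies in a piece of $B'$ with $j$ attachments and $d_{B'}(v)\leq j$.
\end{lemma}

\begin{proof}
(a) Join $k$ attachments to a spanning tree of $G[K]$ by one edge each, and take the smallest subtree containing them. As $k\leq3$, it consists of $k$ paths from some $u\in K$ to $S$ that meet only in $u$. A set of fewer than $k$ vertices not containing $u$ misses one of these paths, and (a) follows.

(b) For each attachment $s$, take a shortest path from $v$ to $s$ in $G[K+s]$. Let $K'$ consist of $v$ and the inner vertices of these $j$ paths, and let $B'=(B\setminus K)\cup K'$. Then $K'$ is a piece of $B'$ with the same attachments as $K$. Every neighbor of $v$ in $B'$ lies on one of the paths, so $d_{B'}(v)\leq j$.

It remains to check that $S$ is inseparable in $B'$. A path of $G[B]$ with ends in $S$ can visit $K$ only by passing from one attachment to another. So we may assume that $K$ has exactly two attachments $a,b$. Let $|Z|<k$. If $Z$ misses $K$, then any such visit in $G[B\setminus Z]$ can be rerouted through $K'$. If $Z$ meets $K$, then $(Z\setminus K)+a$ has fewer than $k$ vertices. Hence any two vertices of $S\setminus(Z+a)$ are joined by a path of $G[B]$ that avoids this set, and therefore avoids $K$. So $S\setminus(Z+a)$ lies in one component of $G[B'\setminus Z]$, and likewise $S\setminus(Z+b)$. These two sets cover $S\setminus Z$, and they intersect because $|S\setminus Z|\geq(k+1)-(k-2)=3$.
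\end{proof}

The next theorem, together with Theorem \ref{thm-1}, proves Theorem \ref{thm-main}.

\begin{theorem}\label{thm-23}
Let $k\in\{2,3\}$ and let $T$ be a tree of order $m$. If $G$ is $k$-connected and $\delta(G)\geq m+k$, then $G-V(T')$ is $k$-connected for some copy $T'$ of $T$ in $G$.
\end{theorem}

\begin{proof}
Suppose not. Choose a largest set $S$ for which there is a set $B$ such that
\begin{equation}\label{eq-good}
\mbox{$S$ is inseparable in $B$, and $G-B$ contains a copy of $T$.}
\end{equation}
Such a set exists. Indeed, $G$ contains a copy of $T$, and deleting it leaves minimum degree at least $k$. By Lemma \ref{lem-dirac}, the rest contains a subdivision of $K_{k+1}$, in which the $k+1$ branch vertices are inseparable.

Fix $S$. Call $B$ \textit{good} if it satisfies \eqref{eq-good}, and \textit{optimal} if it is a good set of minimum size. By Lemma \ref{lem-piece}(a) and the choice of $S$,
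\begin{equation}\label{eq-few}
\mbox{every piece of a good set has fewer than $k$ attachments.}
\end{equation}
So whenever $v\notin S$ and $B+v$ is good, Lemma \ref{lem-piece}(b) gives a good set $B_v\subseteq B+v$ and a number $j<k$ such that
\begin{equation}\label{eq-prune}
\mbox{$v$ lies in a piece of $B_v$ with $j$ attachments, and $d_{B_v}(v)\leq j$.}
\end{equation}

\noindent\textbf{Claim 1.} If $B$ is optimal, then $B+v$ is good and $d_B(v)\leq k$ for every $v\notin S$.

\smallskip
First consider a vertex $v\notin S$ for which $B+v$ is good. Since $|B_v|\geq|B|$, the set $B_v$ omits at most one vertex of $B+v$, and none if $v\in B$. By \eqref{eq-prune}, $d_B(v)\leq k$, and $d_B(v)<k$ if $v\in B$.

In particular, every spare vertex of $F=G-B$ has degree at least $m$ in $F$. If $|F|=m$, then a vertex of $B\setminus S$ would have degree less than $k+m$ in $G$. So $B=S$, and deleting a copy of $T$ in $F$ leaves the $k$-connected graph $G[S]$, contrary to our assumption. Hence, by Corollary \ref{cor-spare}, every vertex of $F$ is spare. Thus $B+v$ is good for every $v\notin S$, and Claim 1 follows.

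\smallskip
Call a set $M\subseteq V(G)$ an \textit{extension} if it contains an optimal set $B$ and has a piece $L$ with at least $k$ attachments. Since $G$ is $k$-connected and $|S|>k$, the set $V(G)$ is an extension. Let $M$ be an extension of minimum size, with $B$ and $L$ as above. By minimality, $M=B\cup L$.

\smallskip
\noindent\textbf{Claim 2.} $G-M$ is nonempty and $\delta(G-M)\geq m-1$.

\smallskip
Let $v\notin S$ lie in $L$ or have a neighbor in $L$. By Claim 1, we may take $B_v$ and $j$ as in \eqref{eq-prune}. Choose $k-j$ attachments of $L$ other than the $j$ attachments in \eqref{eq-prune}. For each chosen vertex $s$, add to $B_v$ the vertices of a shortest path from $v$ to $s$ in $G[L+v+s]$. The resulting set $M'\subseteq M+v$ satisfies $d_{M'}(v)\leq j+(k-j)=k$, and its piece containing $v$ has at least $k$ attachments. Also $M'$ contains an optimal set, since either $B_v=B+v$, or $|B_v|\leq|B|$ and $B_v$ is itself optimal.

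So $M'$ is an extension, and $|M'|\geq|M|$. Thus $M'$ omits at most one vertex of $M+v$, and none if $v\in M$. It follows that $d_M(v)\leq k+1$, and that $d_M(v)\leq k$ if $v\in L$. The latter bound shows that $M\neq V(G)$. Finally, a vertex outside $M$ with no neighbor in $L$ has at most $k$ neighbors in $M$, by Claim 1. Hence $\delta(G-M)\geq(m+k)-(k+1)$, which gives Claim 2.

\smallskip
By Claim 2 and Lemma \ref{lem-greedy}(a), $G-M$ contains a copy of $T$. So $M$ is good, and its piece $L$ contradicts \eqref{eq-few}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bondy} J. A. Bondy and U. S. R. Murty, \textit{Graph Theory}, Graduate Texts in Mathematics 244, Springer, 2008.

\bibitem{ckl} G. Chartrand, A. Kaugars and D. R. Lick, Critically $n$-connected graphs, \textit{Proc. Amer. Math. Soc.} 32 (1972), 63--68.

\bibitem{dirac} G. A. Dirac, A property of 4-chromatic graphs and some remarks on critical graphs, \textit{J. London Math. Soc.} 27 (1952), 85--92.

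\bibitem{dt} A. A. Diwan and N. P. Tholiya, Non-separating trees in connected graphs, \textit{Discrete Math.} 309 (2009), 5235--5237.

\bibitem{fk} S. Fujita and K. Kawarabayashi, Connectivity keeping edges in graphs with large minimum degree, \textit{J. Combin. Theory Ser. B} 98 (2008), 805--811.

\bibitem{ho} T. Hasunuma and K. Ono, Connectivity keeping trees in 2-connected graphs, \textit{J. Graph Theory} 94 (2020), 20--29.

\bibitem{hl} Y. Hong and Q. Liu, Mader's conjecture for graphs with small connectivity, \textit{J. Graph Theory} 101 (2022), 379--388. Statement numbers refer to arXiv:2101.11777.

\bibitem{ln} Q. Liu and B. Ning, Mader's conjecture on connectivity-keeping trees, arXiv:2612.25870, 2026.

\bibitem{lyh} Q. Liu, K. Ying and Y. Hong, Highly connected triples and Mader's conjecture, \textit{J. Graph Theory} 107 (2024), 478--484.

\bibitem{mader0} W. Mader, \"Uber $n$-fach zusammenh\"angende Eckenmengen in Graphen, \textit{J. Combin. Theory Ser. B} 25 (1978), 74--93.

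\bibitem{mader1} W. Mader, Connectivity keeping paths in $k$-connected graphs, \textit{J. Graph Theory} 65 (2010), 61--69.

\bibitem{mader2} W. Mader, Connectivity keeping trees in $k$-connected graphs, \textit{J. Graph Theory} 69 (2012), 324--329.

\end{thebibliography}

\end{document}
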